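\documentclass[11pt,reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Rm}{{\rm Rm}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\diam}{{\rm diam}}
\newcommand{\rv}{{\rm v}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[A simple proof of a finite diffeomorphism theorem]{A simple proof of the finite diffeomorphism theorem under lower Ricci curvature and bounded energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
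In this paper we give a simpler proof of the theorem of Jiang and Wei that closed $n$-manifolds with $\Ric\ge-(n-1)$, $\Vol\ge\rv>0$, $\diam\le D$ and $\int|\Rm|^{n/2}\le\Lambda$ fall into finitely many diffeomorphism types. We map each such manifold into a fixed ball of a fixed Euclidean space, and show that two manifolds with Hausdorff close images are diffeomorphic. The proof needs neither Cheeger's theorem on tangent cones, nor the Reifenberg construction, nor a bubble tree and its attaching maps.
\end{abstract}

\maketitle

\section{Introduction}

A finiteness theorem says that bounds on the geometry of a closed manifold leave only finitely many possibilities for its topology. The model is the theorem of Cheeger \cite{Ch70}, by which the conditions
\[
|\sec|\le K,\qquad \Vol(M)\ge\rv>0,\qquad \diam(M)\le D
\]
allow finitely many diffeomorphism types in each dimension. Finiteness of homotopy types survives if the sectional curvature is only bounded below \cite{GP}. With only a lower Ricci bound it survives in dimension three \cite{Zhu} and fails in dimension four \cite{Pe}. Anderson-Cheeger \cite{AC} obtained finitely many diffeomorphism types from a two sided Ricci bound together with a bound on the \emph{energy} $\int|\Rm|^{n/2}$; see \cite{Qi} for a version with integral Ricci bounds. Jiang-Wei \cite{JW} then showed that the upper Ricci bound is unnecessary.

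Write $\cM(n,\rv,D,\Lambda)$ for the class of closed connected Riemannian $n$-manifolds with
\[
\Ric\ge-(n-1),\qquad \Vol(M)\ge\rv,\qquad \diam(M)\le D,\qquad \int_M|\Rm|^{n/2}\le\Lambda .
\]
Our aim is a simpler proof of their main result.

\begin{theorem}[\cite{JW}]\label{t:main}
For all $n$ and all $\rv,D,\Lambda>0$, the number of diffeomorphism types in $\cM(n,\rv,D,\Lambda)$ is bounded by a constant $C(n,\rv,D,\Lambda)$.
\end{theorem}

When the energy is small, such results can also be proved by Ricci flow; see \cite{CCL,LL,HuP}. For bounded energy the only proof we know of is that of \cite{JW}, which has four ingredients. Cheeger's theorem \cite[Theorem 10.2]{Ch03} identifies the tangent cones of limit spaces. An induction on the volume ratio cuts the manifold into a tree of bodies and necks. The intrinsic Reifenberg construction of Cheeger-Colding \cite{CC97} is adapted once to bodies and once to necks. Finally the isotopy classes of the attaching maps are counted.

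We use none of these. Instead we build one map $F:M\to\RR^K$, with $K$ and $|F|$ bounded, out of harmonic charts. If two such maps $F,F'$ have Hausdorff close images, then a single equation
\[
\Pi(x)\big(F(x)-F'(y)\big)=0,
\]
where $\Pi(x)$ projects onto an approximate tangent plane, defines a diffeomorphism $x\mapsto y$ (Proposition \ref{p:finite}). Thus the diffeomorphism type of $M$ is determined by the set of small cubes that $F(M)$ meets, and nothing has to be glued. The tree is replaced by the level sets of one explicit function (Theorem \ref{t:decomposition}). Cheeger's theorem is replaced by a direct argument: in harmonic coordinates a radially parallel coframe is almost closed, and its primitive is almost an isometry (Lemma \ref{l:flat}). Apart from textbook material, the only inputs are the standard facts in Section \ref{s:CC}, none of which involves an integral curvature bound.

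\begin{remark}
Several ideas are borrowed. The division into bodies and necks is from \cite{AC}, and the sum of volume ratio and energy is used as a monotone quantity in the K\"ahler part of \cite{JW}. (We do not reprove their separate theorem on K\"ahler surfaces.) Theorem \ref{t:eps} and Lemma \ref{l:cone} are in substance due to Cheeger \cite{Ch03}; see \cite{CD} for another treatment of limits with vanishing integral curvature. Our proofs of them use the point picking of \cite{An} and the averaged Poincar\'e lemma of \cite{IL}. Lemma \ref{l:chart}(1) is the canonical Reifenberg theorem of \cite{CJN}, extended to maps with bounded Laplacian in \cite{WZ,HP}; we include a short proof. Lemma \ref{l:chart}(2) follows the argument of John-Nirenberg \cite{JN}. Harmonic charts are averaged in a similar way in \cite{Hu}. Embedding by cut-off charts goes back to Whitney, and Euclidean embeddings underlie Gromov's proof of his convergence theorem \cite{Ka}. Averaging of tangent projections is familiar from Reifenberg theory, see \cite{NV}.
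\end{remark}

\section{Preliminary}

In this section we recall what we need from Cheeger-Colding theory and prove a finiteness criterion. Here $C$ denotes constants depending only on $n$, and $o(1)$ denotes quantities that tend to zero, uniformly, with the small parameter under discussion.

\subsection{Almost Euclidean balls and almost metric cones}\label{s:CC}

The \emph{distortion} of a map $f$ between metric spaces is $\sup|d(f(x),f(y))-d(x,y)|$. An \emph{$\epsilon$-GH map} between two balls sends center to center, has distortion at most $\epsilon$, and has $\epsilon$-dense image.

\begin{definition}
A ball $B_r(x)$ in a complete $n$-manifold is \emph{$\eta$-Euclidean} if $\Ric\ge-\eta r^{-2}$ and every ball $B_s(y)$ with $d(x,y)+s\le r$ has an $\eta s$-GH map to $B_s(0)\subset\RR^n$. The \emph{Reifenberg radius} $r_\eta(x)$ is the supremum of such $r$. An \emph{$\eta$-chart} on $B_r(x)$ is a smooth map $f:B_r(x)\to\RR^n$ with distortion at most $\eta r$ and $r|\Delta f|\le\eta$.
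\end{definition}

On a closed manifold $r_\eta$ is positive and $1$-Lipschitz. We often use the following elementary fact.
\begin{itemize}
\item[(E)] Let $w$ be an $\epsilon r$-GH map from a ball of radius $r$ to $B_r(0)\subset \RR^n$. Any map from that ball to $\RR^n$ with distortion at most $\epsilon r$ is within $C\epsilon r$ of $I\circ w$ for some Euclidean motion $I$.
\end{itemize}
Indeed, by polarization both maps give the same inner products at the center up to $C\epsilon r^2$, and one tests against points that $w$ sends near $re_1/2,\dots,re_n/2$.

\begin{theorem}[\cite{Co,CC96,CC97}]\label{t:CC}
As $\eta\to0$, an $\eta$-Euclidean ball of radius $r$ has volume $(\omega_n+o(1))r^n$. Suppose that $(M_i^n,p_i)\to(X,p)$ in the pointed Gromov-Hausdorff sense, with $\Ric_{M_i}\ge-\delta_i\to0$ and $\inf_i\Vol(B_1(p_i))>0$. Then:
\begin{enumerate}
\item Volumes of balls converge to the $\mathcal H^n$-measures of the limit balls.
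\item If $B_{2R}(p)$ is isometric to a Euclidean ball, then for each $\eta>0$ the ball $B_R(p_i)$ is $\eta$-Euclidean for large $i$.
\item If $R^{-n}\mathcal H^n(B_R(p))$ does not depend on $R$, then $X$ is a metric cone, with vertex $p$, over a compact length space of diameter at most $\pi$.
\end{enumerate}
\end{theorem}

We also need the segment inequality \cite[Theorem 2.11]{CC96}. If $\Ric\ge-r^{-2}$, $\varphi\ge0$, and $\gamma_{xy}$ is the minimizing geodesic from $x$ to $y$ (unique for almost every pair), then
\begin{equation}\label{e:segment}
\int_{B_r(p)\times B_r(p)}\int_{\gamma_{xy}}\varphi\ \le\ Cr\,\Vol(B_r(p))\int_{B_{2r}(p)}\varphi .
\end{equation}

The next theorem collects the gradient estimate (\cite{CY}, \cite[Theorem 3.1]{Ji}), the stability of the Laplacian, and the existence of harmonic almost coordinates (\cite{Co,CC96}, \cite[Theorem 4.4, Proposition 4.12]{AH}).

\begin{theorem}\label{t:analysis}
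\begin{enumerate}
\item If $\Ric\ge-r^{-2}$, then
\[
\sup_{B_{r/2}(x)}|\nabla f|\le C\sup_{B_r(x)}\big(r^{-1}|f|+r|\Delta f|\big).
\]
\item Let $f_i$ be uniformly bounded functions on $\eta_i$-Euclidean unit balls, with $\eta_i\to0$ and $|\Delta f_i|\le b$. A subsequence converges locally uniformly to a function $f$ on the Euclidean unit ball with $|\Delta f|\le b$ weakly.
\item Let $B_r(x)$ be $\eta$-Euclidean, with $\eta\to0$. Then there is a harmonic $o(1)$-chart on $B_{r/2}(x)$. Every harmonic $\eta$-chart $f$ on $B_r(x)$ satisfies $\int_{B_{r/2}(x)}|\langle\nabla f^j,\nabla f^k\rangle-\delta^{jk}|=o(1)r^n$.
\end{enumerate}
\end{theorem}

These facts give convenient covers. Let $M$ be closed and $U\subset M$ compact. Let $\varrho$ be a $\frac1{100}$-Lipschitz function, positive on $U$, such that $B_{20\varrho(x)}(x)$ is $\eta$-Euclidean for all $x\in U$. Take a maximal set of points $x_\alpha\in U$ for which the balls $B_{\varrho_\alpha/4}(x_\alpha)$ are disjoint, where $\varrho_\alpha=\varrho(x_\alpha)$. Then the balls $B_{\varrho_\alpha}(x_\alpha)$ cover $U$. Take harmonic $o(1)$-charts $u_\alpha$ on $B_{10\varrho_\alpha}(x_\alpha)$ with $u_\alpha(x_\alpha)=0$. Put $\chi_\alpha=\chi(u_\alpha/\varrho_\alpha)$, extended by zero, where $\chi:\RR^n\to[0,1]$ is a fixed smooth function equal to $1$ on $B_3(0)$ and supported in $B_4(0)$. We call this a \emph{harmonic cover of $U$ at scale $\varrho$}. By the gradient estimate,
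\[
\varrho_\alpha|\nabla\chi_\alpha|+\varrho_\alpha^2|\Delta\chi_\alpha|\le C .
\]
By Bishop-Gromov, a ball $B_{\varrho(x)}(x)$ meets the support of at most $C$ functions $\chi_\alpha$. For these $\alpha$ we have $\varrho(x)/\varrho_\alpha\in[\frac12,2]$ and $B_{2\varrho(x)}(x)\subset B_{9\varrho_\alpha}(x_\alpha)$.

\subsection{Nondegeneracy of charts}

\begin{lemma}\label{l:chart}
There is $\eta_0=\eta_0(n)>0$ such that every $\eta_0$-chart $f$ on an $\eta_0$-Euclidean ball $B_r(x)$ has the following properties.
\begin{enumerate}
\item It maps $B_{r/2}(x)$ diffeomorphically onto a set containing $B_{r/4}(f(x))$.
\item If $f$ is harmonic, then $\int_{B_{r/4}(x)}|\det df|^{-11}\le Cr^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that there is $\theta=\theta(n)\in(0,\frac14)$ such that for every small $\epsilon$ the following holds once $\eta_0\le\epsilon$ is small enough. If $f$ is an $\epsilon$-chart on an $\eta_0$-Euclidean ball $B_r(x)$ and $y\in B_{r/2}(x)$, then $Tf$ is an $\epsilon$-chart on $B_{\theta r}(y)$ for some matrix $T$ with $|T|\le2$.

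Scale to $r=1$ and take a sequence of counterexamples with $\eta_0\to0$. By Theorem \ref{t:analysis}(2) we get a limit point $y$ and a limit map $f_\infty$ on the Euclidean unit ball, with distortion at most $\epsilon$ and $|\Delta f_\infty|\le C\epsilon$. By (E) and interior elliptic estimates, $f_\infty$ is within $C\epsilon$ of a Euclidean motion in $C^{1,1/2}(B_{3/4})$. Hence $T=df_\infty(y)^{-1}$ has norm at most $2$, and $Tf_\infty$ has distortion at most $C\epsilon\theta^{3/2}$ on $B_\theta(y)$. Choose $\theta$ so that this is at most $\epsilon\theta/2$. Since also $\theta|\Delta Tf|\le2\theta\epsilon\le\epsilon$, we have a contradiction, and the claim follows.

From now on let $r=1$ and $\epsilon<\theta$. By iteration, for $y\in B_{1/2}(x)$ and $k\ge1$ there is $T_k$ with $|T_k|\le2^k$ such that $T_kf$ is an $\epsilon$-chart on $B_{\theta^k}(y)$.

(1) Let $y,z\in B_{1/2}(x)$ with $\theta^{k+1}\le d(y,z)<\theta^k$. Then $T_kf$, or $f$ itself if $k=0$, separates $y$ from $z$. So $f$ is injective. Suppose $df_y(\xi)=0$ for a unit vector $\xi$, and put $z_k=\exp_y(\theta^k\xi/2)$. Then $|T_k(f(z_k)-f(y))|=O(2^k\theta^{2k})$ as $k\to\infty$, whereas this quantity is at least $\theta^k/4$. So $df$ is invertible. Finally, $f$ is open on $B_{1/2}(x)$ and $|f-f(x)|>\frac14$ near its boundary, so the image contains $B_{1/4}(f(x))$.

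(2) Put $h=|\det df|$. Let $B=B_s(y)$ with $y\in B_{1/2}(x)$ and $s\le\theta/2$, and choose $k$ with $\theta^{k+1}<2s\le\theta^k$. Apply Theorem \ref{t:analysis}(1),(3) to $T_kf$. On $B$ the function $|\det T_k|h$ is at most $C$, and it is at least $\frac12$ outside a subset of relative volume $o(1)$, as $\epsilon\to0$. So there are $b=b(n)\in(0,\frac12)$ and $\nu=o(1)$ with
\begin{equation}\label{e:small}
\Vol\{z\in B: h(z)<b\sup\nolimits_Bh\}\le\nu\Vol(B).
\end{equation}
Let $t_k=\frac14+2^{-k-2}$ and $E_k=\{z\in B_{t_k}(x):h(z)<b^k\}$. By Theorem \ref{t:analysis}(3) we may assume $\Vol(E_1)\le\nu$. We show by induction that $\Vol(E_k)\le(C\nu)^k$.

For $y\in E_{k+1}$ let $s_y$ be the distance from $y$ to the complement of $E_k$. The ball $B_{s_y}(y)$ has volume at most $(C\nu)^k$, so $s_y\le\theta2^{-k-4}$ if $\nu$ is small. The nearest point of the complement therefore lies in $B_{t_k}(x)$, and $h\ge b^k$ at that point. By \eqref{e:small},
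\[
\Vol(E_{k+1}\cap B_{5s_y}(y))\le\nu\Vol(B_{5s_y}(y))\le C\nu\Vol(B_{s_y}(y)).
\]
As $B_{s_y}(y)\subset E_k$, the Vitali covering lemma gives $\Vol(E_{k+1})\le C\nu\Vol(E_k)$, which completes the induction. Fix $\epsilon$ so that $C\nu\le b^{11}/2$, and sum over $k$.
\end{proof}

\subsection{Maps to Euclidean space and finite topology}

In the next definition the metric may vary from one neighborhood to another. This freedom will let us shorten long necks.

\begin{definition}\label{d:regular}
Let $M^n$ be closed and $A\ge1$. A smooth map $F:M\to\RR^K$ is \emph{$(A,\zeta)$-regular} if each $x\in M$ has a neighborhood $U_x$, identified by a diffeomorphism with a $\zeta$-Euclidean unit ball centered at $x$, such that in the metric of this ball:
\begin{itemize}
\item[(a)] $|\nabla F|+|\Delta F|\le A$ on $U_x$;
\item[(b)] $|F-\Phi\circ u|\le\zeta$ on $U_x$, for some $u:U_x\to\RR^n$ with $u(x)=0$ and distortion at most $\zeta$, and some $\Phi:B_2(0)\to\RR^K$ with $|D\Phi|+|D^2\Phi|\le A$;
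\item[(c)] $|F(y)-F(x)|\ge A^{-1}d(x,y)-\zeta$ for all $y\in M$, where $d(x,y)$ is read as $1$ if $y\notin U_x$.
\end{itemize}
\end{definition}

\begin{proposition}[Finite topology]\label{p:finite}
There is $\zeta=\zeta(n,A)>0$, independent of $K$, with the following property. If $F:M\to\RR^K$ and $F':M'\to\RR^K$ are $(A,\zeta)$-regular and their images are at Hausdorff distance at most $\zeta$, then $M$ and $M'$ are diffeomorphic.
\end{proposition}

\begin{proof}
Here $o(1)$ refers to $\zeta\to0$ with $n,A$ fixed, and linear maps carry the operator norm. Multiply $F$, $F'$, the maps $u$ and all local distances by $\zeta^{-1/2}$. The images $Z,Z'$ remain $o(1)$-close. On the new unit ball $B_1(x)$, with $L_x=D\Phi(0)$, we have
\begin{equation}\label{e:linear}
|\nabla F|\le A,\qquad \Delta F=o(1),\qquad F=F(x)+L_xu+o(1).
\end{equation}
By (c), $|L_x\xi|\ge|\xi|/(2A)$ for all $\xi$, and $|F(y)-F(x)|>10s$ for $y\notin B_1(x)$, where $s=1/(20A)$. Hence within distance $10s$ of $F(x)$, every point of $Z$ is $o(1)$-close to the $n$-plane $F(x)+\operatorname{im}L_x$, and every point of this plane is $o(1)$-close to $Z$. The same holds for $F'$. Let $P_x$ be the orthogonal projection onto $\operatorname{im}L_x$. It follows that $P_x-P_y=o(1)$ whenever the images of $x,y\in M\sqcup M'$ are within $5s$ of each other.

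Take a maximal $s$-separated subset $\{F(x_j)\}$ of $Z$. Being locally close to an $n$-plane, it has at most $C(n)$ points within $2s$ of any point of $Z$. Radial bump functions therefore give a partition of unity $\{\varphi_j\}$ near $Z$, subordinate to the balls $B_{2s}(F(x_j))$, whose $C^2$ bounds depend only on $n$ and $A$. At $F(x)$, the difference $\sum\varphi_jP_{x_j}-P_x$ and its first two derivatives are $o(1)$. So the same is true of $P-P_x$, where $P$ is the spectral projection of $\sum\varphi_jP_{x_j}$ for the eigenvalues greater than $\frac12$. Thus $\Pi=P\circ F$ is a smooth field of rank $n$ projections on $M$, and by \eqref{e:linear},
\begin{equation}\label{e:Pi}
|\Pi-P_x|+|\nabla\Pi|+|\Delta\Pi|=o(1)\quad\text{on each }B_1(x).
\end{equation}
For $x\in M$ and $y\in M'$ write $x\sim y$ if
\[
|F(x)-F'(y)|<s\qquad\text{and}\qquad \Pi(x)\big(F(x)-F'(y)\big)=0 .
\]

Fix $y$, and choose $x_0$ with $F(x_0)-F'(y)=o(1)$. Every $x\sim y$ lies in $B_1(x_0)$. Let $L^+$ be the left inverse of $L_{x_0}$ that vanishes on $(\operatorname{im}L_{x_0})^\perp$. It is injective on $\operatorname{im}\Pi(x)$ for $x\in B_1(x_0)$, so our equation says that $x$ is a zero of
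\[
f=L^+\,\Pi\,(F-F'(y)):B_1(x_0)\to\RR^n .
\]
By \eqref{e:linear} and \eqref{e:Pi}, $f=u+o(1)$ and $\Delta f=o(1)$. So all zeros of $f$ are $o(1)$-close to $x_0$. By Lemma \ref{l:chart}(1) there is exactly one zero, and it is nondegenerate. Hence exactly one $x$ satisfies $x\sim y$, and it depends smoothly on $y$ by the implicit function theorem.

Now fix $x$, and choose $y_0$ with $F'(y_0)-F(x)=o(1)$. Then $\Pi(x)=P_{y_0}+o(1)$, and the same argument applies to $L_{y_0}^+\Pi(x)(F'-F(x))$ on $B_1(y_0)$. So exactly one $y$ satisfies $x\sim y$, and it depends smoothly on $x$. Thus $\sim$ is the graph of a diffeomorphism.
\end{proof}

\section{Finite diffeomorphism with bounded energy}

Theorem \ref{t:main} is trivial for $n=1$ and follows from Gauss-Bonnet for $n=2$. In this section $n\ge3$ and $M\in\cM(n,\rv,D,\Lambda)$. By Bishop-Gromov there is $\rv_0=\rv_0(n,\rv,D)>0$ with
\begin{equation}\label{e:noncollapse}
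\Vol(B_r(x))\ge\rv_0r^n\qquad\text{for all }x\in M,\ r\le D+1 .
\end{equation}
Constants $C$ may now depend on $n,\rv,D$. We first prove $\epsilon$-regularity, then parametrize necks, then locate them, and finally write down a regular map.

\subsection{$\epsilon$-regularity}

\begin{lemma}\label{l:flat}
There is $\eta_1=\eta_1(n)>0$ with the following property. Suppose that $(M_i,p_i)\to(X,p)$, and that the balls $B_1(p_i)$ are $\eta_1$-Euclidean and have energy tending to zero. Then a neighborhood of $p$ is isometric to an open subset of $\RR^n$.
\end{lemma}

\begin{proof}
We drop the index $i$ where possible. If $\eta_1$ is small, there is a harmonic $\eta_0$-chart on $B_{1/2}(p_i)$. By Lemma \ref{l:chart} it identifies an open set lying between $B_{1/12}(p_i)$ and $B_{1/8}(p_i)$ with a Euclidean ball $\BB$ of radius $\frac1{10}$. Write $d\mathrm{vol}_g=w\,dx$ in these coordinates. Norms of forms and $L^q$ norms are Euclidean unless marked by $g$. The gradient estimate gives $g\ge C^{-1}g_{\RR^n}$, and hence $w\ge C^{-1}$ and $g\le Cw^2g_{\RR^n}$. Lemma \ref{l:chart}(2) says that $\|w\|_{12}\le C$.

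For $\varphi\ge0$ on $\BB$ and $a\in\BB$ put $I_a\varphi(x)=\int_0^1\varphi(a+t(x-a))\,dt$. Integrating first in $x$ when $t\ge\frac12$ and first in $a$ when $t\le\frac12$, we find $\int_\BB\|I_a\varphi\|_q^q\,da\le2^n|\BB|\,\|\varphi\|_q^q$ for $q\ge1$. So
\begin{equation}\label{e:average}
\|I_a\varphi\|_q\le2^n\|\varphi\|_q\quad\text{for some }a\in\BB .
\end{equation}

The curvature form of an orthonormal coframe has norm $|\Omega|\le Cw^2|\Rm|_g$, and this norm does not depend on the coframe. Since $n/2\ge3/2$ and $w\ge C^{-1}$, we have $|\Rm|_g\to0$ in $L^{3/2}$. By H\"older's inequality, $\|\Omega\|_{6/5}\to0$. Let $\vartheta=(\vartheta^1,\dots,\vartheta^n)$ be an orthonormal coframe that is parallel along the Euclidean rays from a point $a$. Its connection form is
\[
\omega_x=\int_0^1t\,\Omega_{a+t(x-a)}(x-a,\cdot)\,dt .
\]
Choosing $a$ by \eqref{e:average}, we get $\|\omega\|_{6/5}\to0$. As $d\vartheta=-\omega\wedge\vartheta$ and $|\vartheta|\le Cw$, it follows that $\|d\vartheta\|_{12/11}\to0$. The Poincar\'e lemma centered at $a'$ gives $f:\BB\to\RR^n$ with $\vartheta=df+\beta$ and $|\beta|\le CI_{a'}|d\vartheta|$. Choosing $a'$ by \eqref{e:average}, we get $\|\beta\|_{12/11}\to0$. Therefore
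\begin{equation}\label{e:L1}
\int_\BB(|\omega|_g+|\beta|_g)\,d\mathrm{vol}_g\le C\int_\BB(|\omega|+|\beta|)\,w\,dx\to0 .
\end{equation}

Along a unit speed geodesic $\gamma$, the unit vector $\vartheta(\dot\gamma)$ has derivative $-\omega(\dot\gamma)\vartheta(\dot\gamma)$, and it differs from $(f\circ\gamma)'$ by $\beta(\dot\gamma)$. Hence, with $\rho=\frac1{50}$ and $x,y\in B_{2\rho}(p_i)$,
\[
\big||f(x)-f(y)|-d(x,y)\big|\le C\int_{\gamma_{xy}}(|\omega|_g+|\beta|_g).
\]
By \eqref{e:segment} and \eqref{e:L1}, the integral of the left side over all such pairs tends to zero. Balls of a fixed radius have volume bounded below. So any finitely many points $x^j\in B_{2\rho}(p)$ are limits of points $x^j_i\in M_i$ with $|f_i(x_i^j)-f_i(x_i^k)|\to d(x^j,x^k)$ for all $j,k$. A diagonal argument on a countable dense set gives a distance preserving map $J:B_{2\rho}(p)\to\RR^n$ with $J(p)=0$.

Since $J$ takes minimizing geodesics to segments, $J(B_\rho(p))$ is convex. By (E) it is $C\eta_1\rho$-dense in $B_\rho(0)$. For small $\eta_1$ it thus lies in no half space bounded by a hyperplane through $0$, so $0$ is an interior point.
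\end{proof}

\begin{theorem}[$\epsilon$-regularity]\label{t:eps}
For each $\eta>0$ there are $\epsilon,c_1>0$, depending only on $n,\rv,D,\eta$, such that $r\le D+1$ and $\int_{B_r(x)}|\Rm|^{n/2}\le\epsilon$ imply $r_\eta(x)\ge c_1r$.
\end{theorem}

\begin{proof}
We may assume $\eta\le\eta_1$. Suppose that balls $B_{r_i}(x_i)$ have energy tending to zero and $r_\eta(x_i)/r_i\to0$. Let $y_i$ minimize $r_\eta(y)/(r_i-d(y,x_i))$ over $B_{r_i}(x_i)$, and rescale so that $r_\eta(y_i)=1$. Then there are $R_i\to\infty$ such that on $B_{R_i}(y_i)$ we have $r_\eta\ge\frac12$ and the energy tends to zero. The lower Ricci bounds tend to zero as well. By Lemma \ref{l:flat}, a subsequence converges to a complete flat manifold. It has Euclidean volume growth by \eqref{e:noncollapse} and Theorem \ref{t:CC}(1), so it is $\RR^n$. Now Theorem \ref{t:CC}(2) gives $r_\eta(y_i)\ge2$ for large $i$, a contradiction.
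\end{proof}

\subsection{Diffeomorphism of neck region}

Let $V(r)$ be the volume of an $r$-ball in hyperbolic $n$-space, and put
\[
\mu_p(r)=\int_{B_r(p)}|\Rm|^{n/2}-\frac{\Vol(B_r(p))}{V(r)} .
\]
Both the energy and minus the volume ratio are continuous and nondecreasing in $r$. The total increase of $\mu_p$ is at most $\Lambda+1$.

\begin{definition}
Let $0<\kappa<\frac1{10}$. A \emph{$\kappa$-neck} with center $p$ is a set
\[
\cN=\{x: t_-<\log d(x,p)<t_+\},\qquad t_-=\log(a/\kappa),\quad t_+=\log(\kappa b),
\]
where $b\le1$, $t_+-t_-\ge30$ and $\mu_p(b)-\mu_p(a)\le\kappa$. The \emph{depth} of $x\in\cN$ is the distance from $\log d(x,p)$ to $\{t_-,t_+\}$.
\end{definition}

Let $\cC$ be the set of cones $\RR^n/\Gamma$, where $\Gamma\subset O(n)$ acts freely on the unit sphere and $|\Gamma|\le\omega_n/\rv_0$. It is finite up to isometry, because a finite group has only finitely many orthogonal representations of dimension $n$ up to conjugacy. We denote the vertex by $\bar p$, and write $|z|=d(z,\bar p)$ in a cone and $|x|=d(x,p)$ in a neck.

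\begin{lemma}\label{l:cone}
As $\kappa\to0$, for every $\kappa$-neck and every $r\in[a/\kappa,\kappa b]$ there is an $o(1)r$-GH map from $B_r(p)$ to the ball $B_r(\bar p)$ of a cone in $\cC$.
\end{lemma}

\begin{proof}
Take any sequence with $\kappa_i\to0$, rescale so that $r=1$, and pass to a limit $X$. Between the radii $\kappa_i$ and $1/\kappa_i$, both the volume ratio and the energy change by at most $\kappa_i$. So $X$ is a metric cone by Theorem \ref{t:CC}, and it is flat away from the vertex by Theorem \ref{t:eps} and Lemma \ref{l:flat}.

By the law of cosines, the squared distance to the vertex has second derivative $2$ along geodesics. Since the distance has unit gradient, in flat coordinates it is the distance to a point. Thus the cross section is a closed connected manifold of curvature one. As $n\ge3$, it is $\mathbb S^{n-1}/\Gamma$. Finally \eqref{e:noncollapse} gives $|\Gamma|\le\omega_n/\rv_0$.
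\end{proof}

\begin{proposition}\label{p:neck}
For each $\delta>0$ there is $\kappa=\kappa(n,\rv,D,\delta)$ with the following property. For every $\kappa$-neck there are $Y\in\cC$ and a smooth embedding $\phi$ of the set of points of depth $>1$ into $Y\setminus\{\bar p\}$ such that:
\begin{enumerate}
\item $\big||\phi(x)|-|x|\big|\le\delta|x|$ and $|d(\phi(x),\phi(y))-d(x,y)|\le\delta\max(|x|,|y|)$;
\item $|\nabla\phi|+|x|\,|\Delta\phi|\le C$ in local flat coordinates on $Y$;
\item the image of $\phi$ contains $W=\{z\in Y:t_-+2<\log|z|<t_+-2\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Here $o(1)$ refers to $\kappa\to0$. For $r_j=2^{-j}\kappa b\ge a/\kappa$, let $\psi_j$ be the GH map on $B_{r_j}(p)$ given by Lemma \ref{l:cone}. Since $\cC$ is finite, compactness shows that an $o(1)$-GH map between unit balls about the vertices of two cones in $\cC$ is $o(1)$-close to an isometry. This isometry extends to the cones by homogeneity. Composing $\psi_1,\psi_2,\dots$ in turn with such isometries, we arrange that all $\psi_j$ have the same target $Y$, and that $d(\psi_{j+1},\psi_j)=o(1)r_j$ on $B_{r_{j+1}}(p)$. Put $\psi=\psi_j$ where $r_{j+1}\le|x|<r_j$. The errors form a geometric series, so $\psi$ satisfies (1) with $o(1)$ in place of $\delta$.

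We now smooth $\psi$. Fix $c_0\le\frac1{100}$ such that in all cones of $\cC$ the balls $B_{50c_0|z|}(z)$ are isometric to Euclidean balls. Put $\varrho(x)=c_0|x|$. For $x$ of depth $\ge\frac12$, the ball $B_{20\varrho(x)}(x)$ is $o(1)$-Euclidean by Lemma \ref{l:cone} and Theorem \ref{t:CC}(2). Take a harmonic cover of the set of these points at scale $\varrho$. By (E), composing $u_\alpha$ with an isometry onto a flat ball of $Y$ gives a harmonic map $v_\alpha:B_{10\varrho_\alpha}(x_\alpha)\to Y$ with $d(v_\alpha,\psi)=o(1)\varrho_\alpha$. Define
\[
\phi=\sum_\alpha\lambda_\alpha v_\alpha,\qquad \lambda_\alpha=\chi_\alpha\Big/\sum_\beta\chi_\beta .
\]
This average makes sense, because at each $x$ the points involved lie in a small flat ball about $\psi(x)$. It is $o(1)|x|$-close to $\psi$, which gives (1).

Let $x$ have depth $>1$, and work in flat coordinates about $\psi(x)$. For the indices that occur on $B_{\varrho(x)}(x)$, the differences $v_\alpha-v_\beta$ are harmonic and of size $o(1)\varrho(x)$ on $B_{2\varrho(x)}(x)$. So their gradients are $o(1)$ on $B_{\varrho(x)}(x)$. Writing $\phi=v_\beta+\sum_\alpha\lambda_\alpha(v_\alpha-v_\beta)$, we see that $\phi$ is an $o(1)$-chart on $B_{\varrho(x)}(x)$. This gives (2), and by Lemma \ref{l:chart} $\phi$ is an embedding on $B_{\varrho(x)/2}(x)$. By (1), any point with the same image as $x$ lies in this ball. So $\phi$ is an embedding.

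The part of $W$ covered by $\phi$ is open, and it is closed in $W$ by (1). It is not empty, since $M$ is connected and has points at distance $(1-o(1))\kappa b$ from $p$. As $W$ is connected, (3) follows.
\end{proof}

\subsection{Decomposition theorem}

\begin{theorem}\label{t:decomposition}
Given $\epsilon>0$ and $\kappa,c\in(0,\frac1{10})$, there is $N=N(n,\rv,D,\Lambda,\epsilon,\kappa,c)$ such that $M$ carries a $1$-Lipschitz function $\sigma:M\to(0,D+1]$ and at most $N$ disjoint $\kappa$-necks with the following properties. Points outside the necks are given depth zero.
\begin{enumerate}
\item Every ball $B_{\sigma(x)/3}(x)$ has energy less than $\epsilon$.
\item On each neck, $\frac45|x|\le\sigma(x)\le\frac65|x|$.
\item A family of disjoint balls $B_{c\sigma(x)/4}(x)$ with centers of depth $\le5$ has at most $N$ members.
\end{enumerate}
\end{theorem}

\begin{proof}
For $k=1,2,\dots$ choose $B_{r_k}(p_k)$ of least radius among the balls that have energy at least $\epsilon$ and satisfy $d(p_k,p_l)\ge r_k+r_l$ for $1\le l<k$. These balls are disjoint, so the process stops after at most $\Lambda/\epsilon$ steps. Add an arbitrary point $p_0$ with $r_0=1$, and put
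\[
\sigma(x)=\min_k\big(d(x,p_k)+r_k\big).
\]
If $B_r(x)$ has energy at least $\epsilon$, there is a first $k\ge1$ with $d(x,p_k)<r+r_k$. The ball was a candidate at step $k$, so $r_k\le r$ and $\sigma(x)<3r$. This proves (1).

Choose a set $\Sigma\subset(0,\infty)$ of bounded cardinality that contains all $r_k$ and all nonzero distances $d(p_k,p_l)$, and such that each $\mu_{p_k}$ increases by at most $\kappa$ between consecutive elements. Call consecutive elements $a<b$ a \emph{gap} if $b\le1$ and $\kappa b\ge e^{30}a/\kappa$. For a given gap, any two points $p_k$ with $r_k\le a$ are at distance at most $a$ or at least $b$. So these points fall into clusters of diameter at most $a$, at mutual distance at least $b$. For each gap and each of its clusters, pick a point $p$ of the cluster and take the neck $\{a/\kappa<d(\cdot,p)<\kappa b\}$.

On this neck, indices outside the cluster have $d(x,p_k)+r_k\ge(1-\kappa)b$. So the minimum defining $\sigma$ is attained in the cluster, and $|\sigma(x)-|x||\le2a\le2\kappa|x|$. This proves (2). It also shows that $a<\sigma<b$ on the neck, so necks of different gaps are disjoint. Necks of the same gap are disjoint because their centers are at least $b$ apart.

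Conversely, suppose that $e^6a/\kappa\le\sigma(x)\le e^{-6}\kappa b$ for some gap. The minimizing index has $r_k<b$, hence $r_k\le a$, and $x$ has depth $>5$ in the neck of the cluster of $p_k$. Now $\min\Sigma\le\sigma\le D+1$ and $1\in\Sigma$. So at a point $x$ of depth $\le5$ there is $s\in\Sigma$ with $s/Q\le\sigma(x)\le Qs$, where $Q=e^{30}\kappa^{-2}(D+1)$. Moreover $x\in B_{Qs}(p_k)$ for some $k$. For each pair $(s,k)$, volume comparison bounds the number of disjoint balls of radius at least $cs/(4Q)$ centered in $B_{Qs}(p_k)$. This proves (3).
\end{proof}

\subsection{Proving Theorem \ref{t:main}}

Let $\eta>0$ be small. Below, $o(1)$ refers to $\eta\to0$, and the constants $C$ do not depend on $\eta$. Take $\epsilon,c_1$ from Theorem \ref{t:eps}, put $c=\min(\eta,c_1/100)$, and take $\kappa$ from Proposition \ref{p:neck} with $\delta=c\eta$. Apply Theorem \ref{t:decomposition} and put $\varrho=c\sigma$. Then every ball $B_{20\varrho(x)}(x)$ is $\eta$-Euclidean.

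Take a harmonic cover at scale $\varrho$ of the set of points of depth $\le5$. It has at most $N$ members. For each of them define a map on $M$ by
\[
G_\alpha=\chi_\alpha\cdot(1,u_\alpha/\varrho_\alpha).
\]
These maps vanish at depth $\ge6$.

Fix once and for all an embedding $S\subset\RR^m$ of each of the finitely many cross sections of cones in $\cC$. Fix also a smooth function $\xi:\RR\to[0,1]$ supported in $(2,28)$ and equal to $1$ on $[3,27]$. For each neck $\cN$ choose a diffeomorphism $\tau:[t_-,t_+]\to[0,30]$ that is a translation on $[t_-,t_-+10]$ and on $[t_+-10,t_+]$. With $\phi$ as in Proposition \ref{p:neck}, put
\[
\Theta=\big(\phi/|\phi|,\ \tau(\log|\phi|)\big)\in S\times\RR,\qquad G_\cN=c^{-1}\,\xi\big(\tau(\log|\phi|)\big)\cdot(1,\Theta).
\]
Then $\Theta$ maps $\phi^{-1}(W)$ diffeomorphically onto $S\times(2,28)$, however long the neck is, and $G_\cN$ extends smoothly by zero to $M$. Let $F:M\to\RR^K$ be the map whose blocks of coordinates are all the $G_\alpha$ and $G_\cN$.

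\emph{We claim that $F$ is $(C,o(1))$-regular.} First we note two inequalities. Suppose that $|F(y)-F(x)|\le\frac12$. If $x$ has depth $\le5$, choose $\alpha$ with $x\in B_{\varrho_\alpha}(x_\alpha)$. Then $\chi_\alpha(x)=1$, so $\chi_\alpha(y)\ge\frac12$. Dividing $G_\alpha$ by its first coordinate gives
\begin{equation}\label{e:sep1}
|u_\alpha(y)-u_\alpha(x)|\le C\varrho(x)\,|F(y)-F(x)| .
\end{equation}
If $x$ has depth $>5$, the same argument with $G_\cN$ shows that $y$ lies in the same neck and
\begin{equation}\label{e:sep2}
|\Theta(y)-\Theta(x)|\le Cc\,|F(y)-F(x)| .
\end{equation}
Condition (c) of Definition \ref{d:regular} needs checking only for such $y$.

\emph{Case 1: $x$ has depth $\le8$.} Let $U_x=B_{\varrho(x)}(x)$ with the metric $\varrho(x)^{-2}g$, and let $u$ be an $\eta$-GH map to $B_1(0)$. At most $C$ blocks are nonzero on $U_x$. Each of them has the form $H\circ v$, where $v$ is $u_\alpha/\varrho(x)$, or is $\phi/\varrho(x)$ in flat coordinates. In both cases $|\nabla v|+|\Delta v|\le C$ and $v$ has distortion $o(1)$; for $\phi$ this is Proposition \ref{p:neck} with $\delta=c\eta$.

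Also $|DH|+|D^2H|\le C$. This is clear for $G_\alpha$. For $G_\cN$ we are in the range where $\tau$ is a translation, and $\varrho(x)$ is comparable to $c|x|$. So the first two derivatives of $\Theta$ with respect to $v$ are at most $Cc$, which compensates for the factor $c^{-1}$.

The chain rule now gives (a). By (E), each $v$ is $o(1)$-close to a Euclidean motion composed with $u$, which gives (b). At depth $\le5$, \eqref{e:sep1} gives (c). At larger depth, \eqref{e:sep2} keeps $y$ in the range where $\tau$ is a translation. So $d(\phi(y),\phi(x))\le C\varrho(x)|F(y)-F(x)|$, and (c) follows from Proposition \ref{p:neck}(1).

\emph{Case 2: $x$ has depth $>8$.} Let $u$ be $c^{-1}$ times the normal coordinates of $S\times\RR$ at $\Theta(x)$, composed with $\Theta$. Give $U_x=u^{-1}(B_1(0))$ the Euclidean metric of these coordinates. Points of $U_x$ have depth $>7$. So the only nonzero block on $U_x$ is
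\[
G_\cN=c^{-1}\big(1,\exp_{\Theta(x)}(cu)\big).
\]
This gives (a) and (b), and \eqref{e:sep2} gives (c). The claim is proved.

Now fix $\eta=\eta(n,\rv,D)$ so small that $F$ is $(A,\zeta)$-regular, with $A=A(n,\rv,D)$ and with $\zeta$ as in Proposition \ref{p:finite}. There are at most $2N$ blocks, each of dimension at most $C$ and of norm at most $C/c$. After adding zero coordinates, all $M\in\cM(n,\rv,D,\Lambda)$ are therefore mapped into one cube of one Euclidean space, depending only on $n,\rv,D,\Lambda$. Divide this cube into $N'$ cubes of diameter at most $\zeta$. By Proposition \ref{p:finite}, two manifolds whose images meet the same small cubes are diffeomorphic. Hence there are at most $2^{N'}$ diffeomorphism types. \qed

\end{document}
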